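# A nearly optimal bound for distance in the pants graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lackenby and Yazdi proved that two pants decompositions $P,P'$ of a surface $S$ are at distance $O(|\chi(S)|^2\log i(P,P'))$ in the pants graph. We replace $|\chi(S)|^2$ by $|\chi(S)|$ times a fixed power of its logarithm. This is optimal up to the logarithmic factor. We also answer, up to a polylogarithmic factor, their question whether pants distance is at most linear in intersection number.

## 1. Introduction

Let $S$ be a compact connected orientable surface with $\chi(S)<0$, and let $d$ denote distance in its pants graph. Let $P,P'$ be pants decompositions with geometric intersection number $I=i(P,P')\ge2$. All implied constants in this paper are absolute.

Lackenby and Yazdi [LY, Theorem 1.2 and Corollary 3.21] proved
$$d(P,P')=O(|\chi(S)|^2\log I)\qquad\text{and}\qquad d(P,P')=O(I^2).$$
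Sakai [Sa] made the constant in the second bound explicit. To my knowledge, these are the best previously known bounds that are uniform in $S$. Lackenby and Yazdi also ask whether $d(P,P')=O(I)$ [LY, Question 10.2].

We reduce both exponents from $2$ to $1$, up to logarithms. Write $\lg x=\log_2(2+x)$.

**Theorem 1.1.** *With $n=\min\{|\chi(S)|,I\}$,*
$$d(P,P')=O\big(n\,(\lg n)^{64}\log I\big).$$

**Corollary 1.2.**

1. *On every surface, $d(P,P')=O(I\log^{65}I)$.*
2. *A pseudo-Anosov map $f$ of $S$ with stretch factor $\lambda$ has stable translation length $O(|\chi(S)|\,(\lg|\chi(S)|)^{64}\log\lambda)$ on the pants graph.*

The first part is immediate. The second follows because $\frac1k\log i(P,f^kP)\to\log\lambda$.

**Sharpness.** As in [LY, Example 1.1], take $g$ disjoint one-holed tori in a closed surface of genus $g$, and fix a pants decomposition of their complement. The resulting product of Farey graphs is totally geodesic in the pants graph [TZ]. In each torus choose two slopes at distance $q$ with intersection number $e^{O(q)}$. Then $d(P,P')=gq$ and $I\le ge^{O(q)}$. For $q\ge\log g$, the distance is at least a constant times $|\chi(S)|\log I$. For $q=1$, it equals $I$. So Theorem 1.1 and Corollary 1.2(1) are optimal up to the factors $(\lg n)^{64}$ and $\log^{65}I$.

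I have not optimised the exponent $64$. I do not prove the exact linear bound asked for in [LY], and I do not address the algorithmic part of their theorem.

**Outline.** Lackenby and Yazdi associate a pants decomposition to an ordering of the edges of an embedded graph. Reordering $n$ edges costs $O(n^2)$ moves in their argument, and our task is to make this nearly linear.

Sections 3–5 reduce the theorem to reordering arcs in a surface of genus $g$ with one boundary component. Section 6 treats a block of at most $g/\log^5g$ arcs. We interpolate between the two pants decompositions by random two-colourings, and cancel almost all crossings between colour boundaries by adding tubes. This leaves pieces of polylogarithmic genus and a small remainder. Section 7 borrows the tubes from the rest of the surface and solves the resulting recursion.

Cancelling opposite crossings by tubing is classical. The use of many random coordinates was suggested by quantitative embedding and null-cobordism arguments [GG, CDMW]. The random priorities in Section 3 come from randomised search trees [SA].

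## 2. Preliminaries

Surfaces are compact and oriented, possibly disconnected, and have no sphere or torus components. Let $\|F\|$ be the sum of $|\chi|$ over the components of $F$ with $\chi<0$.

A *multicurve* is an embedded closed $1$-manifold. Inessential and parallel components are allowed. Write $[\Gamma]$ for the set of isotopy classes of essential components of $\Gamma$. We call $\Gamma$ *full* if $[\Gamma]$ is a pants decomposition. Equivalently, every essential curve disjoint from $\Gamma$ is isotopic to one of its components. For full multicurves, $d_F(\Gamma,\Gamma')$ is the pants distance between $[\Gamma]$ and $[\Gamma']$, summed over the components of $F$.

We use three facts.

**(F1)** *If $P,P'$ share all but $r$ of their curves, then $d(P,P')=O(r^2\lg i(P,P'))$.*

This is the theorem of Lackenby and Yazdi, applied in the complement of the common curves.

**(F2)** *Let $\Sigma\subset F$ be a subsurface, not necessarily essential, and fix a full multicurve $Q$ of its complement. Then $\Gamma\mapsto\Gamma\cup\partial\Sigma\cup Q$ preserves fullness and does not increase distance.*

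Fullness follows from the criterion above. Consider an elementary move supported in a one-holed torus or four-holed sphere $X\subset\Sigma$. If no component of $\partial X$ is contractible in $F$, it remains an elementary move. Otherwise $X$ is a four-holed sphere, and both curves involved are contractible or isotopic into $\partial X$, so nothing changes.

**(F3)** *For pants decompositions $Q,Q'$ of $F$, there is a homeomorphism $\phi$ fixing $\partial F$ with $d_F(Q,\phi Q')=O(\|F\|\lg\|F\|)$.*

For connected $F$, Rafi and Tao [RT, Theorem D] show that the dual graphs, with boundary components labelled, differ by $O(\lg\|F\|)$ simultaneous Whitehead moves. Each of these is realised by $O(\|F\|)$ elementary moves.

### Ordered graphs

The following construction is essentially that of [LY]. Let $K$ be a ribbon graph with thickening $N(K)$, and let $\mathcal O$ be an ordering of its edges. Let $K_i$ consist of all vertices and the first $i$ edges. The boundaries of nested regular neighbourhoods of the $K_i$ form a multicurve $\Gamma(\mathcal O)$. It cuts $N(K)$ into discs, annuli and pairs of pants, so it is full.

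Exchanging two consecutive edges changes $\Gamma(\mathcal O)$ by distance $O(1)$. Indeed, the change takes place in a union of annuli with two bands attached, and there are only finitely many configurations.

### Slabs

A *slab* $\Sigma$ is obtained from $B\times[0,1]$, where $B$ is a closed $1$-manifold, by attaching $k$ bands to $B\times\{1\}$. We require each component to contain a band. We call $B=B\times\{0\}$ the *bottom*, and the rest of $\partial\Sigma$ the *top*.

Extend each band vertically down to $B$, obtaining disjoint strips $a\times[-1,1]$. Given an ordering $a_1,\dots,a_k$, choose $0<r_0<\dots<r_k<1$ and put
$$N_i=(B\times[0,r_i])\cup\bigcup_{j\le i}(a_j\times[-r_i,r_i]).$$
The frontier of $N_i$ is a *level*. The union $\Gamma$ of the levels cuts $\Sigma$ into annuli and pairs of pants. It is therefore full and has no contractible component.

A slab will always carry two orderings. We use a disjoint set of radii for the second and denote its objects by $N_i'$ and $\Gamma'$. Then $\Gamma$ and $\Gamma'$ are transverse, with $O(k^3)$ crossings and components. Moving along a band and then vertically down gives the following property.

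**(↓)** *Every point is joined to $B$ by a path that never leaves any $N_i$ or $N_i'$ it has entered.*

Suppose that $B$ is connected and $\Sigma$ has genus $g$. Capping the top with discs gives a surface $F$ with one boundary component. Let $\Psi(g)$ be the supremum of $d_F(\Gamma,\Gamma')$ over all such slabs and orderings. Thus $\Psi(0)=0$.

Adding an arc that is inessential in $F$, or parallel to an earlier arc, creates no new essential level curve. So for $g\ge1$ we may delete such arcs and assume $k\le6g$. Exchanging consecutive arcs then gives $\Psi(g)=O(g^2)$. Define
$$\psi(g)=\max\big(\{1\}\cup\{\Psi(h)/h:1\le h\le g\}\big).$$
This function is finite and nondecreasing, and
$$\psi(g)=O(1+g).\tag{1}$$
We will prove that $\psi(g)=O(\lg^{63}g)$.

## 3. Pushing holes to the bottom of a slab

Let $Z$ be a finite set of interior points of a slab $\Sigma$, disjoint from $\Gamma\cup\Gamma'$. A system of *tethers* consists of disjoint arcs $\tau_z$, joining each $z\in Z$ to $B$, that are transverse to the levels and cross each level of either ordering at most once.

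A subscript $Z$ on a surface means that small discs about the points of $Z$ have been removed. Let $V$ be a regular neighbourhood of $B\cup\bigcup\tau_z$. Pushing $B$ inwards and along the tethers gives a homeomorphism $\iota:\Sigma\to\overline{\Sigma\setminus V}$.

We refine $\Gamma$ as follows. Let $N_{-1}$ be a very thin collar of $B$, and put $N_{k+1}=\Sigma$. If $z_1,\dots,z_b$ are the points of $Z$ in $N_{i+1}\setminus N_i$, insert into the filtration thin nested neighbourhoods of
$$N_i\cup\tau_{z_1}\cup\dots\cup\tau_{z_j}\qquad(1\le j\le b).$$
The frontiers in the refined filtration form a full multicurve $\Gamma_Z\supset\Gamma$ of $\Sigma_Z$. Define $\Gamma_Z'$ in the same way.

**Lemma 3.1.** *Put $q=k+|Z|$. There is a full multicurve $D$ of $V_Z$ such that both*
$$d_{\Sigma_Z}\big(\Gamma_Z,\ \iota(\Gamma\cup B)\cup D\big)\quad\text{and}\quad d_{\Sigma_Z}\big(\Gamma'_Z,\ \iota(\Gamma'\cup B)\cup D\big)$$
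*are $O(q\lg^3q)$.*

*Proof.* Write the refined filtration as $M_0\subset\dots\subset M_r$, where $M_0=N_{-1}$, $Z\subset M_r$ and $r=q+1$. Let $L_i$ be the frontier of $M_i$. Each layer $M_i\setminus M_{i-1}$ consists of annuli without points of $Z$, apart from at most one component. That component is either a pair of pants with no point of $Z$, or an annulus with one.

Let $L_i^+$ be the frontier of a regular neighbourhood of $M_i\cup\bigcup\tau_z$, with these neighbourhoods nested. Since each tether crosses $L_i$ at most once, $L_i^+$ is isotopic in $\Sigma_Z$ to $\iota(L_i)$. The region between $L_i$ and $L_i^+$ is a union of annuli containing the points of $Z\setminus M_i$. We first decompose this region.

Give the tethers distinct priorities, uniformly at random. Orient $L_i$ as the boundary of $M_i$. The tethers divide the components of $L_i$ that they meet into arcs, called *gaps*. Each gap takes the priority of the tether at its initial point.

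Let $\alpha$ be a gap that does not have the highest priority on its circle. Its *run* is the maximal string of consecutive gaps containing $\alpha$ in which $\alpha$ has the highest priority. Its *comb* is the run, pushed slightly above $L_i$, together with the upper parts of the tethers meeting it. Any two combs are nested or disjoint. Let $D_i$ consist of the boundaries of disc neighbourhoods of the combs. In an annulus with $b\ge1$ holes this gives $b-1$ distinct essential curves, hence a pants decomposition. Therefore
$$R_i=\bigcup_{j\le i}L_j\ \cup\ D_i\ \cup\ \bigcup_{j\ge i}L_j^+$$
is full. We have $[R_r]=[\Gamma_Z]$ and $[R_0]=[\iota(\Gamma\cup B)\cup D_0]$. Moreover, $D:=D_0$ is the same for both orderings.

We compare $R_{i-1}$ and $R_i$. Up to isotopy, only $O(1)$ components of the $L_j$ and $L_j^+$ are added or removed. Call a gap of $L_{i-1}$ or $L_i$ *regular* if it is a side of a rectangle in the layer that contains no point of $Z$ and whose other sides are two tether segments and a gap of the other level. Each of the two levels has at most two irregular gaps. This is clear in the annular case. In a pair of pants it holds because the tether segments fall into at most two parallel classes.

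Corresponding regular gaps have equal priorities. If the run of $\alpha$ and the gaps adjacent to it are all regular, the same run occurs on the other level and gives an isotopic curve. Otherwise, either $\alpha$ is irregular, or its priority is a record maximum among the gaps that follow an irregular gap in one of the two directions.

The number $X$ of records in a random ordering of $b$ objects satisfies
$$\mathbb E\,2^X=\prod_{j=1}^b(1+1/j)=b+1.$$
There are $O(q)$ relevant sequences, counting all layers of both filtrations. By Markov's inequality, we can choose the priorities so that each has $O(\lg q)$ records. Then $[R_{i-1}]$ and $[R_i]$ differ in $O(\lg q)$ curves.

The differing curves bound neighbourhoods of subgraphs of a graph with $O(q)$ edges, formed from the tethers and parallel copies of $L_{i-1}$ and $L_i$. Hence $i(R_{i-1},R_i)=q^{O(1)}$. By (F1), each step has length $O(\lg^3q)$. Summing over $i$ proves the lemma. ∎

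**Corollary 3.2.** *A slab with connected bottom, genus $g$ and $k$ bands satisfies*
$$d_\Sigma(\Gamma,\Gamma')\le\Psi(g)+O(k\lg^3k).$$

*Proof.* Put one point of $Z$ next to each top boundary component, above all levels, with a vertical tether. Then $|Z|\le k+1$. Apply Lemma 3.1, cap the original top boundary with discs, and use (F2).

The capped $\Sigma_Z$ is a copy of $\Sigma$ in which $\Gamma_Z,\Gamma'_Z$ represent $[\Gamma],[\Gamma']$. The two pushed multicurves differ only in the capped $\iota(\Sigma)$, where their distance is at most $\Psi(g)$. ∎

## 4. A chain of covers

Given a cover by subsurfaces, we call the frontier components of its members its *circles*.

**Lemma 4.1.** *Suppose that every component of $\Sigma$ has $\chi<0$, and put $n=\|\Sigma\|$. Let $\Gamma,\Gamma'$ be transverse full multicurves without contractible components. Let $J\ge n+2$ bound their numbers of components and crossings.*

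*There are covers $\mathcal U_0,\dots,\mathcal U_m$ of $\Sigma$, with $m=O(\log J)$, that have the following properties. Here $G_t$ is the union of the circles of $\mathcal U_t$.*

*(a) $G_0\subset\Gamma$ and $G_m\subset\Gamma'$ are pants decompositions, and $\mathcal U_0,\mathcal U_m$ consist of the closures of their complementary components. Every other cover consists of $O(n)$ discs and $\pi_1$-injective annuli.*

*(b) If $|t-t'|\le1$, each member of $\mathcal U_t$ meets $O(1)$ members of $\mathcal U_{t'}$, and each circle of $\mathcal U_t$ has $O(1)$ crossings with the circles of $\mathcal U_{t'}$.*

*(c) All the circles, together with the remaining components of $\Gamma$ and $\Gamma'$, are in general position and have $J^{O(1)}$ crossings in total.*

*Proof.* **Metrics.** Fix $\varepsilon>0$ with $10\varepsilon$ below the Margulis constant. We use standard facts about collars and cusps [Bu, Chapter 4].

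Regard the interior of $\Sigma$ as a punctured closed surface. Choose a smooth metric $\sigma$ on the closed surface in which each component $c$ of $\Gamma$ or $\Gamma'$ has a flat neighbourhood $c\times[-2,2]$ of circumference $O(J)$, avoiding the punctures. To obtain it, plumb flat cylinders along a square at each crossing and extend arbitrarily.

Let $y$ be the transverse coordinate on these cylinders. Let $\beta(y)\in[0,1]$ be a bump function supported in $(-2,2)$ and equal to $1$ on $[-1,1]$. Add $(4^r-1)\beta(y)\,dy^2$ to $\sigma$, first on the cylinders of $\Gamma$ for $r=R,R-1,\dots,0$, and then on those of $\Gamma'$ for $r=1,\dots,R$. Consecutive metrics in this list are $2$-bi-Lipschitz.

Let $X_1,\dots,X_{m-1}$ be the complete hyperbolic metrics on the punctured surface in these conformal classes. The identity $X_t\to X_{t+1}$ is $4$-quasiconformal. We can take $R=O(\log J)$ so that the stretched cylinders $c\times[-1,1]$ have modulus above any prescribed constant. By the Schwarz lemma, we may then assume that $c\times\{y\}$ has $X_1$-length less than $\varepsilon/2$ whenever $c\subset\Gamma$ and $|y|\le1/2$. The same holds for $\Gamma'$ in $X_{m-1}$.

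**Covers.** Let $\lambda_t(x)$ be the length of the shortest noncontractible loop at $x$ in $X_t$. For $0<t<m$, the members of $\mathcal U_t$ are:

- a closed disc of radius in $[\varepsilon/10,\varepsilon/5]$ about each point of a maximal $\varepsilon/10$-separated subset of $\{\lambda_t\ge\varepsilon\}$;
- for each cusp and each simple closed geodesic of length at most $\varepsilon$, the surrounding component of $\{\lambda_t\le r\}$, for some $r\in[2\varepsilon,3\varepsilon]$.

For any choice of these parameters, this is a cover with $O(n)$ members. All its discs and circles lie in $\{\lambda_t\ge\varepsilon/2\}$.

We bound overlaps with all parameters at their maximum. An $X_t$-ball of bounded radius meets $O(1)$ discs of $\mathcal U_t$, by comparing areas. It also meets $O(1)$ annuli. Indeed, if it meets more than one, it meets the frontier of each, and $\varepsilon$-balls about frontier points of distinct annuli are embedded and disjoint.

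There is a homeomorphism $\eta$ of $[0,\infty)$ such that every $4$-quasiconformal homeomorphism $f$ of $\mathbb H^2$ satisfies $\operatorname{dist}(fx,fx')\le\eta(\operatorname{dist}(x,x'))$ [LV, §II.3]. So for $|t-t'|\le1$, sets of bounded $X_t$-diameter have bounded $X_{t'}$-diameter. Also, $\lambda_{t'}\ge\varepsilon/2$ implies $\lambda_t\ge\varepsilon'$, for an absolute $\varepsilon'\in(0,\varepsilon/2]$.

If $U'\in\mathcal U_{t'}$ meets $U\in\mathcal U_t$, then either $U'$ meets the frontier of $U$, or $U$ contains the frontier of $U'$. In both cases $U'$ meets $U\cap\{\lambda_t\ge\varepsilon'\}$. This set is covered by two balls of bounded radius. Hence $U$ meets $O(1)$ members of $\mathcal U_{t'}$.

**Crossings.** Choose the parameters independently and uniformly. Also replace each component $c$ of $\Gamma$ and $\Gamma'$ by $c\times\{y_c\}$, with $y_c$ independent and uniform in $[-1/2,1/2]$. This changes the pair $(\Gamma,\Gamma')$ by an ambient isotopy, which we undo at the end.

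Each frontier in $\mathcal U_t$ is a random level set of a smooth function $\rho$ with Dirichlet energy $O(1)$ in $X_t$, since $\rho$ is $2$-Lipschitz on a region of area $O(1)$. The coordinate $y$ on $c\times[-1/2,1/2]$ likewise has energy $O(1)$ in $X_1$ or $X_{m-1}$. Energy changes by a factor of at most $4$ between consecutive metrics. By the area formula and Cauchy–Schwarz, two such level sets, with indices $t,t'$, have expected crossing number
$$O\Big(\int|d\rho\wedge d\rho'|\Big)=O(2^{|t-t'|}).$$
General position holds almost surely, by Sard's theorem.

For each pair of level sets, declare it a bad event that they cross more than $J^{C_1}$ times. For each pair of members with $|t-t'|\le1$ whose maximal versions meet, also declare it bad that their frontiers cross more than $C_2$ times. Each event depends on two parameters. For large absolute $C_1,C_2$, Markov's inequality shows that the events involving any given parameter have total probability at most $1/8$. The Lovász local lemma [AS, Lemma 5.1.1], with weights twice the probabilities, shows that with positive probability no bad event occurs. This gives (c), and (b) for $0<t,t'<m$.

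Finally, obtain $G_0$ from $\Gamma$ by discarding peripheral and repeated components. It lies in $\{\lambda_1<\varepsilon/2\}$, so it misses the discs and circles of $\mathcal U_1$. The annuli of $\mathcal U_1$ correspond to the cusps and the curves of $G_0$. Each member of $\mathcal U_0$ meets at most three of them. It meets $O(1)$ discs, because these lie in a hyperbolic pair of pants of area $2\pi$. Conversely, each member of $\mathcal U_1$ meets at most two members of $\mathcal U_0$. The other end is identical. ∎

## 5. Reduction to the function $\psi$

An ordering of a connected graph is *tree-first* if it begins with the edges of a spanning tree. The order within that tree does not affect $[\Gamma(\mathcal O)]$.

**Lemma 5.1.** *Let $K$ be a connected ribbon graph with at most $n$ edges and genus at most $h$. Any two tree-first orderings give multicurves at distance*
$$O\big(n\lg n\,(\lg^3n+\psi(h))\big)$$
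*in $N(K)$.*

*Proof.* Fix $h$, and let $A(n)$ be the largest such distance. Suppose first that the orderings begin with the same tree. Removing a disc neighbourhood of that tree leaves a slab with connected bottom, unless $K$ is itself a tree. By Corollary 3.2 and (F2), the distance is $O(n(\lg^3n+\psi(h)))$.

Now let $n\ge4$ be a power of two, and let $T,T'$ be spanning trees. Performing half of the edge exchanges from $T$ to $T'$ gives a spanning tree $T''$ with $|T\triangle T''|,|T''\triangle T'|\le n/2$. Consider the orderings
$$(T\cap T'',\ T\setminus T'',\ T''\setminus T,\ \text{rest}),\qquad(T\cap T'',\ T''\setminus T,\ T\setminus T'',\ \text{rest}).$$
Their multicurves agree outside $N(T\cup T'')$. This subsurface is the thickening of the ribbon graph obtained from $T\cup T''$ by contracting the forest $T\cap T''$. That graph has at most $n/2$ edges and genus at most $h$, and both induced orderings are tree-first. So the distance is at most $A(n/2)$.

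The same argument applies to $T''$ and $T'$. Three reorderings with a fixed tree connect these steps. Hence
$$A(n)\le2A(n/2)+O\big(n(\lg^3n+\psi(h))\big).$$
Since $A(2)=O(1)$, the lemma follows. ∎

**Lemma 5.2.** *Let $K$ be a connected ribbon graph with $n$ edges. Let $G$ be a subgraph, with a tree-first ordering on each component. There is an ordering $\mathcal O$ of $K$ such that $\Gamma(\mathcal O)$ contains, up to isotopy, the multicurves of all these components, and is within distance $O(n)$ of the multicurve of a tree-first ordering of $K$.*

*Proof.* Add the remaining vertices of $K$ to $G$ as isolated components. Number the components $G^1,\dots,G^r$ so that, for $j\ge2$, an edge $e_j$ joins $G^j$ to an earlier component. Take
$$\mathcal O=(G^1,\ G^2,e_2,\ G^3,e_3,\ \dots,\ G^r,e_r,\ \text{rest}).$$
While $G^j$ is being listed, it is disjoint from the previously listed components and connecting edges. This gives the required containment.

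Move each $e_j$ in front of $G^j$, using at most $n$ consecutive exchanges in total. Now $e_j$ and the spanning tree of $G^j$ form a tree attached at one point to the earlier part. Moving all these trees to the beginning only adds pendant trees to the intermediate subgraphs, so it changes no essential boundary curve. The resulting ordering is tree-first. ∎

**Proposition 5.3.** *Let $F$ be connected, of genus at most $h$, with $n=-\chi(F)>0$. Any two pants decompositions of $F$ satisfy*
$$d_F(P,P')=O\big(n\lg n\,(\lg^3n+\psi(h))\,\lg(n+i(P,P'))\big).$$

*Proof.* Apply Lemma 4.1 to representatives in minimal position. Make $G_t$ a graph, with vertices at its self-crossings, at its crossings with $G_{t\pm1}$, and at one further point of each circle. Choose a tree-first ordering on each component, and let $P_t$ be the resulting multicurve.

We have $[P_0]=P$ and $[P_m]=P'$. Every other $P_t$ is full in $F$. Indeed, it is full in $N(G_t)$ and contains $\partial N(G_t)$ up to isotopy. Each component of $F\setminus N(G_t)$ lies in a disc or annulus of the cover, so any essential curve in it is isotopic to one of its boundary curves.

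The graph $K=G_t\cup G_{t+1}$ has $O(n)$ edges. In each component of $K$, apply Lemma 5.2 to $G_t$ and to $G_{t+1}$, and then apply Lemma 5.1. By (F2) and the fullness of $P_t,P_{t+1}$,
$$d_F(P_t,P_{t+1})=O\big(n\lg n\,(\lg^3n+\psi(h))\big).$$
Sum over the $O(\lg(n+i(P,P')))$ values of $t$. ∎

## 6. Cancelling crossings with tubes

In this section $g$ exceeds a sufficiently large absolute constant, and $\ell=\log_2g$.

Suppose that the points of $Z\subset\Sigma$ are paired. Glue the corresponding boundary circles of $\Sigma_Z$ in pairs to obtain an oriented surface $\widehat\Sigma$. It is $\Sigma$ with $|Z|/2$ tubes added. We call the glued circles *meridians* and write $\mu$ for their union.

**Proposition 6.1.** *Let $\Sigma$ be a slab with $k\le g/\ell^5$ bands and two orderings, and let $1\le s\le\sqrt g$. There is a paired set $Z$ with $|Z|\le g$, and a system of tethers for it, such that*
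$$d_{\widehat\Sigma}(\Gamma_Z\cup\mu,\ \Gamma'_Z\cup\mu)=O\big(g\ell^{13}s+g\ell^{10}s^{-1/2}\psi(g)\big).$$

*Proof.*

**Step 1: random colourings.** Apply Lemma 4.1 to $\Gamma,\Gamma'$, with $J=g^{O(1)}$. Put $w=\lceil\log_2(g/s)\rceil$.

Replace each cover by $w+1$ consecutive copies, using distinct nearby parallel circles. For the intermediate covers, push the circles outwards. Call the resulting covers $\mathcal V_1,\dots,\mathcal V_M$, where $M=O(\ell^2)$. Let $E_a$ be the union of the circles of $\mathcal V_a$. Together with $\Gamma,\Gamma'$, these circles are in general position and have $g^{O(1)}$ crossings.

Define the *windows*
$$W_j=\{j,\dots,j+w\}\qquad(1\le j\le M-w).$$
Lemma 4.1(b) holds for any two covers with indices in $W_j\cup W_{j+1}$.

Order the members of each cover, and give every member an independent uniform bit. For $x\notin E_a$, let $c_a(x)$ be the bit of the first member of $\mathcal V_a$ containing $x$. Let $\gamma_a\subset E_a$ be the interface between the two colours. It is a multicurve: where two circles of $\mathcal V_a$ cross, the two quadrants inside the earlier member have the same colour.

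A *label* is a pair $(j,p)$, where $p=\{a<b\}\subset W_j$. There are $O(\ell^4)$ labels. For a given label, assign to each $x\in E_a\cap E_b$ a *type* and a *sign*.

- The type is the vector $(c_e(x))_{e\in W_j\setminus p}$.
- The sign is $0$ unless $x\in\gamma_a\cap\gamma_b$. In that case it is $+1$ or $-1$, according as the values $00,10,11,01$ of $(c_a,c_b)$ occur anticlockwise or clockwise about $x$.

For each label, match as many points of $\gamma_a\cap\gamma_b$ as possible in pairs of the same type and opposite signs.

Regard $E^j=\bigcup_{a\in W_j\cup W_{j+1}}E_a$ as a graph, with an extra vertex on each circle. Each member of one of these covers meets $O(\ell)$ circles of $E^j$, and each circle has $O(\ell)$ vertices. So each member contains $O(\ell^2)$ edges and faces of $E^j$. Every face is planar and lies in a member of each of these covers. In particular, it has $O(\ell^2)$ incident edges and vertices.

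*Claim. The bits can be chosen so that the following hold.*

*(i) The total number of unmatched crossings, over all labels, is $O(\ell^4g/\sqrt s)$.*

*(ii) For every $j$ and every $W\subset W_j\cup W_{j+1}$ with $|W|\ge w-2$, the vector $(c_a)_{a\in W}$ takes each value on $O(\ell^5s)$ faces of $E^j$.*

For (i), fix a label and condition on all colourings except $c_a$. This fixes the types. Each sign has mean zero, because reversing all bits of $c_a$ reverses it. The sign at $x$ depends on at most two bits, belonging to members that contain $x$. Each member contains $O(1)$ points of $E_a\cap E_b$. So the sum of the signs over $v$ points of one type has variance $O(v)$, and expected absolute value $O(\sqrt v)$.

There are $O(k)$ points and at most $2^w$ types. By Cauchy–Schwarz, the expected number of unmatched crossings for this label is $O(\sqrt{2^wk})=O(g/\sqrt s)$. Thus (i) holds with probability at least $3/4$.

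For (ii), say that two faces of $E^j$ conflict if they lie in a common member of a cover with index in $W_j\cup W_{j+1}$. Each face conflicts with $O(\ell^3)$ others. So the faces can be split into $O(\ell^3)$ classes without conflicts. Within a class, the colour vectors are independent and uniform.

The number of faces in one class with a given vector is therefore binomial, with mean $O(\ell^2g\,2^{-w})=O(\ell^2s)$. A binomial variable $X$ satisfies $\Pr(X\ge x)\le2^{-x}$ for $x\ge6\,\mathbb EX$. There are only $2^{O(\ell)}$ choices of $j$, $W$, class and vector. Taking $x$ to be a large multiple of $\ell^2s$ shows that (ii) holds with probability at least $3/4$. This proves the claim. Fix such bits.

**Step 2: the tubes.** About each crossing $x$ used in some matching, choose a small square that meets the circles only in its two axes. The squares are disjoint from one another and from $\Gamma\cup\Gamma'$.

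For each label $(j,p)$ under which $x$ is matched, choose a point $z(x,j)$ in this square, off the axes. Choose these points distinct, and let $Z$ be the set of all of them. Then $|Z|=O(k\ell^4)\le g$.

For each $z(x,j)$, choose a *diversion*: a homeomorphism of the square, fixed on its boundary, that sends $x$ to $z(x,j)$. Arrange that the diverted axes are polygonal, have $O(1)$ segments, and avoid the other points of $Z$.

The diverted axes divide the boundary of the hole at $z(x,j)$ into four arcs, coloured $00,10,11,01$. If $x$ and $x'$ are matched under $(j,p)$, glue the holes at $z(x,j)$ and $z(x',j)$ so that these colours agree. The signs are opposite, so the resulting surface $\widehat\Sigma$ is oriented. It has total genus at most $g$, and $\|\widehat\Sigma\|=O(g)$. Let $\mu_{j,p}$ be the union of the meridians with label $(j,p)$.

Let $\mathcal S$ be a set of labels containing at most one label with any given $p$. Apply the diversions belonging to $\mathcal S$; there is at most one in each square. Then each $\gamma_a$ closes up through the tubes to a multicurve $\gamma_a^{\mathcal S}$ in $\widehat\Sigma$. It depends only on those $(j,p)\in\mathcal S$ with $a\in p$. If $(j,\{a,b\})\in\mathcal S$, then $\gamma_a^{\mathcal S}$ and $\gamma_b^{\mathcal S}$ cross only at the points left unmatched under that label.

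**Step 3: a chain of graphs.** Put
$$H(W,\mathcal S)=\bigcup_{a\in W}\gamma_a^{\mathcal S}\ \cup\bigcup_{(j,p)\notin\mathcal S}\mu_{j,p}.$$
Let $\mathcal S_j$ be the set of labels with first entry $j$, and let $H_j=H(W_j,\mathcal S_j)$. With $W^\circ=W_j\cap W_{j+1}$, we pass from $H_j$ to $H_{j+1}$ as follows.

1. Pass to the subgraph $H(W^\circ,\mathcal S_j)$.
2. Consider each pair $p\subset W_j\cup W_{j+1}$ in turn. Change the current set $\mathcal S$ to $\mathcal S'$ by removing $(j,p)$ and adding $(j+1,p)$, in so far as these labels exist. Use the inclusions
$$H(W^\circ,\mathcal S)\ \supset\ \bigcup_{a\in W^\circ\setminus p}\gamma_a^{\mathcal S}\ \cup\bigcup_{(j',p')\notin\mathcal S\cup\mathcal S'}\mu_{j',p'}\ \subset\ H(W^\circ,\mathcal S').$$
3. Enlarge $H(W^\circ,\mathcal S_{j+1})$ to $H_{j+1}$.

This gives a chain of $O(\ell^4)$ graphs from $H_1$ to $H_{M-w}$ in which consecutive graphs are nested. The first window consists of copies of $\mathcal U_0$, so $H_1$ is disjoint from $\Gamma$ and contains $\mu$. Likewise, $H_{M-w}$ is disjoint from $\Gamma'$ and contains $\mu$.

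Let $H$ be a graph occurring between $H_j$ and $H_{j+1}$. Let $W$ be the set of indices $a$ for which $\gamma_a$ is used in its definition. Then $|W|\ge w-2$. Every pair in $W$ has a label in the current set $\mathcal S$, so all crossings of $H$ are unmatched points. By (i),
$$-\chi(N(H))=O(\ell^4g/\sqrt s).\tag{2}$$
We claim also that
$$\text{every component of }\widehat\Sigma\setminus H\text{ has genus }O(\ell^7s).\tag{3}$$

A meridian omitted from $H$ has a label $(j',p)$ with $j'\in\{j,j+1\}$ and $W\subset W_{j'}$. Each diverted colouring $c_a$ with $a\in W$ agrees across this meridian. For $a\in p$ this follows from the gluing, and for $a\notin p$ it follows from equality of types. Hence the colour vector has a constant value $u$ on any component $Y$ of $\widehat\Sigma\setminus H$.

Let $\Sigma^u\subset\Sigma\setminus\bigcup_{a\in W}\gamma_a$ be the region with colour vector $u$. By (ii), its closure contains $O(\ell^7s)$ edges and vertices of $E^j$. Cutting along these edges leaves planar faces. Each cut along an arc or circle lowers total genus by at most one, so $\Sigma^u$ has total genus $O(\ell^7s)$.

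The meridians meeting $Y$ lie in squares about those same vertices, with at most two in each square. Each meets $Y$ in at most four pieces. Cutting $Y$ along these $O(\ell^7s)$ pieces and undoing the diversions embeds it in $\Sigma^u$. This proves (3).

**Step 4: tethers and intersection numbers.** The circles, levels, squares, diverted axes and hole boundaries form a graph of size $g^{O(1)}$. So they lie in the $1$-skeleton of a triangulation $\mathcal T$ of $\Sigma_Z$ with $g^{O(1)}$ triangles, which we may take to be compatible with the gluing.

By (↓), each region of $\Sigma_Z\setminus(\Gamma\cup\Gamma')$ has an *exit*: a boundary edge that either lies in $B$, or through which one enters some $N_i$ or $N_i'$. In each region choose one exit and a spanning tree of the dual graph of its triangles. A path following these trees and exits never leaves an $N_i$ or $N_i'$. Thus they form a forest rooted on $B$.

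Join each hole to an adjacent triangle, and run disjoint parallel arcs along this forest to $B$. These arcs are tethers. Subdivide $\mathcal T$ to contain them. It still has $g^{O(1)}$ triangles.

Call a multicurve in $\widehat\Sigma$ *moderate* if it can be placed to cross the edges of $\mathcal T$ only $g^{O(1)}$ times. Two moderate multicurves have intersection number $g^{O(1)}$. The multicurves $\Gamma_Z\cup\mu$, $\Gamma'_Z\cup\mu$ and $\partial N(H)$ are moderate, since each is made of $O(g)$ frontiers of neighbourhoods of subcomplexes.

A moderate multicurve extends to a moderate full one. To see this, cut along it, subdivide $\mathcal T$ to a triangulation of polynomial size of the cut surface, and add $\Gamma(\mathcal O)$ for any ordering $\mathcal O$ of the dual graph. We never iterate this extension, so all exponents remain absolute.

**Step 5: the path.** Form a sequence of multicurves $\Delta_0,\dots,\Delta_r$, with $r=O(\ell^4)$, as follows. Begin with $\Gamma\cup\mu$, list $\partial N(H)$ for the graphs of Step 3, and end with $\Gamma'\cup\mu$. Consecutive terms can be realised disjointly, with moderate union.

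For $1\le t\le r$, choose a moderate full multicurve $R_t\supset\Delta_{t-1}\cup\Delta_t$. Put $R_0=\Gamma_Z\cup\mu$ and $R_{r+1}=\Gamma_Z'\cup\mu$. Then $[R_t]$ and $[R_{t+1}]$ both contain $[\Delta_t]$, and their intersection number is $g^{O(1)}$.

Apply Proposition 5.3 in each component of $\widehat\Sigma$ cut along $[\Delta_t]$. Up to isotopy, such a component is a piece of $\widehat\Sigma\setminus\Delta_t$ with some discs attached. For $t=0,r$, all pieces are planar. For the other $t$, there are two kinds of component.

- Those coming from $N(H)$ have total $|\chi|=O(\ell^4g/\sqrt s)$, by (2), and genus at most $g$.
- The others have total $|\chi|=O(g)$, and each has genus $O(\ell^7s)$, by (3).

Using (1) for the second kind, we obtain
$$d_{\widehat\Sigma}(R_t,R_{t+1})=O\Big(\ell^2\Big[\frac{\ell^4g}{\sqrt s}\big(\ell^3+\psi(g)\big)+g\big(\ell^3+\ell^7s\big)\Big]\Big)=O\big(g\ell^9s+g\ell^6s^{-1/2}\psi(g)\big).$$
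Summing over $t$ proves the proposition. ∎

## 7. Proof of the main theorem

**Proposition 7.1.** $\psi(g)=O(\lg^{63}g)$.

*Proof.* Let $g$ be large, put $\ell=\log_2g$, and let $1\le s\le\sqrt g$. Consider a surface $F$ of genus $g$ with two orderings of at most $6g$ arcs, as in the definition of $\Psi(g)$.

**Reduction to a short block.** Divide the positions in the ordering into $O(\ell^5)$ consecutive blocks of size $\lfloor g/(2\ell^5)\rfloor$, allowing the first to be shorter. Sorting each pair of adjacent blocks from left to right puts the last block in its final state. Repeating this, we pass between the two orderings in $O(\ell^{10})$ steps. Each step permutes $k\le g/\ell^5$ consecutive arcs.

Consider one step, involving the positions $j+1,\dots,j+k$. Let $\Sigma$ be the union of the components of $\overline{N_{j+k}\setminus N_j}$ that meet these arcs. It is a slab with $k$ bands. The two pants decompositions of $F$ come from its multicurves $\Gamma,\Gamma'$ and a common full multicurve of its complement.

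For an embedding $e:\Sigma\to F$, define
$$\delta(e)=\min_Q\ d_F\big(e(\Gamma\cup\partial\Sigma)\cup Q,\ e(\Gamma'\cup\partial\Sigma)\cup Q\big),$$
where $Q$ ranges over full multicurves of the complement of $e(\Sigma)$. Homeomorphisms supported in that complement act isometrically on the pants graph of $F$. So by (F2) and (F3), every choice of $Q$ gives a distance of at most $\delta(e)+O(g\ell)$. It therefore suffices to bound $\delta(e_0)$, where $e_0$ is the inclusion.

**Moving spare genus to the bottom.** The slab has total genus at most $k$ and at most $3k$ boundary components. Its complement thus has total genus at least $g-4k\ge g/2$. Let $Y_0$ be the complementary component containing the connected surface $N_j$. It is adjacent to the whole bottom $B$.

In each other complementary component $Y$ of positive genus, choose a subsurface $Y'$ with the same genus and one boundary component. Choose a pair of pants in $Y$ joining $\partial Y'$ to a component of $\partial Y$. The union of $\Sigma$ and these pairs of pants is a copy of $\Sigma_{Z_0}$, where $Z_0$ consists of at most $3k$ points next to the top boundary.

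Give these points vertical tethers and apply Lemma 3.1. We obtain an embedding $e_1:\Sigma\to F$ with
$$\delta(e_0)\le\delta(e_1)+O(g\ell^3).$$
The component $Y_1$ of the complement of $e_1(\Sigma)$ that contains $Y_0$ now also contains every $Y'$. So $Y_1$ has genus at least $g/2$ and is adjacent to all of $e_1(B)$.

**Using this genus for the tubes.** Take $Z$, its tethers and $\widehat\Sigma$ from Proposition 6.1, and let $\iota$ be the associated map from Section 3. The complement $\widehat V$ of $\iota(\Sigma)$ in $\widehat\Sigma$ is a collar of $B$ with $|Z|/2\le g/2$ tubes added.

Take a connected surface with the same boundary as $Y_1$ and genus smaller by $|Z|/2$. Replace the collar of the boundary components corresponding to $B$ by $\widehat V$. By the classification of surfaces, the result is homeomorphic to $Y_1$, respecting the boundary identifications. Hence there is an embedding $\widehat e:\widehat\Sigma\to F$ with $\widehat e\circ\iota=e_1$.

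By (F2) and Lemma 3.1,
$$\delta(e_1)\le d_{\widehat\Sigma}(\Gamma_Z\cup\mu,\ \Gamma'_Z\cup\mu)+O(g\ell^3).$$
Here we use that the multicurve $D$ in Lemma 3.1 is the same for both orderings.

**The recursion.** Apply Proposition 6.1 and sum over the $O(\ell^{10})$ steps. For an absolute constant $C\ge1$,
$$\frac{\Psi(g)}g\le C\big(\ell^{23}s+\ell^{20}s^{-1/2}\psi(g)\big).$$
Take $s=4C^2\ell^{40}$, which is at most $\sqrt g$ for large $g$. Then
$$\frac{\Psi(g)}g\le4C^3\ell^{63}+\frac12\psi(g).$$
Apply this to every sufficiently large $h\le g$, and use (1) for the remaining $h$. Since $\psi$ is nondecreasing,
$$\psi(g)\le O(\lg^{63}g)+\tfrac12\psi(g).$$
As $\psi(g)$ is finite, the proposition follows. ∎

*Proof of Theorem 1.1.* Cut $S$ along the common curves of $P$ and $P'$, and discard the pairs of pants. Call the remaining components $F_r$. Put $n_r=|\chi(F_r)|$, and let $I_r$ be the intersection number of $P$ and $P'$ in $F_r$.

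An essential curve of $F_r$ disjoint from both decompositions would belong to both. So, in minimal position, they cut $F_r$ into discs and boundary annuli. Computing the Euler characteristic gives $n_r\le I_r$. Consequently
$$\sum_rn_r\le\min\{|\chi(S)|,I\}=n.$$
The genus of $F_r$ is at most $n_r$. By Propositions 5.3 and 7.1, the distance in $F_r$ is
$$O\big(n_r(\lg n_r)^{64}\lg(n_r+I_r)\big)=O\big(n_r(\lg n)^{64}\log I\big).$$
Summing over $r$ proves the theorem. ∎

## References

[AS] N. Alon and J. H. Spencer, *The Probabilistic Method*, 4th ed., Wiley, 2016.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[CDMW] G. R. Chambers, D. Dotterrer, F. Manin and S. Weinberger, Quantitative null-cobordism, *J. Amer. Math. Soc.* 31 (2018), 1165–1203.

[GG] M. Gromov and L. Guth, Generalizations of the Kolmogorov–Barzdin embedding estimates, *Duke Math. J.* 161 (2012), 2549–2603.

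[LV] O. Lehto and K. I. Virtanen, *Quasiconformal Mappings in the Plane*, 2nd ed., Springer, 1973.

[LY] M. Lackenby and M. Yazdi, Bounds for the number of moves between pants decompositions, and between triangulations, arXiv:2401.14233.

[RT] K. Rafi and J. Tao, The diameter of the thick part of moduli space and simultaneous Whitehead moves, *Duke Math. J.* 162 (2013), 1833–1876.

[Sa] K. Sakai, Electric Teichmüller spaces and $k$-multicurve graphs, arXiv:2603.03757.

[SA] R. Seidel and C. R. Aragon, Randomized search trees, *Algorithmica* 16 (1996), 464–497.

[TZ] S. J. Taylor and A. Zupan, Products of Farey graphs are totally geodesic in the pants graph, *J. Topol. Anal.* 8 (2016), 287–311.
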